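# Wang's Harnack inequality with multiplicative noise: all powers, sharp constants, and an integral test

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-Y. Wang proved a dimension-free Harnack inequality for SDEs with multiplicative noise, for powers $p>(1+\delta/\lambda)^2$. We prove it for every $p>1$, and with a strictly smaller constant in Wang's range. For bounded uniformly elliptic noise we find the optimal constant for every $p>1$. Finally, we replace Wang's bounded-oscillation hypothesis by a growth condition and give a sharp integral test for the admissible growth.

## 1. Setting and results

Consider on $\mathbb R^d$ the equation
$$dX_t=\sigma(t,X_t)\,dB_t+b(t,X_t)\,dt,\qquad 0\le t\le T. \tag{1}$$
The $d\times d$ matrix $\sigma$ and the vector $b$ are deterministic, Borel, locally bounded and continuous in $x$. As in [W11], we assume that (1) has a nonexplosive strong solution $X^x$ from every point $x$. Put $P_Tf(x)=\mathbb Ef(X^x_T)$. Wang's hypotheses are, for all $t,x,y$:

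* **(A1)** $\|\sigma(t,x)-\sigma(t,y)\|_{HS}^2+2\langle b(t,x)-b(t,y),x-y\rangle\le K|x-y|^2$;
* **(A2)** $\sigma^*\sigma\ge\lambda^2I$, with $\lambda>0$;
* **(A3)** $|(\sigma(t,x)-\sigma(t,y))^*(x-y)|\le\delta|x-y|$.

The adjoint in (A3) is not printed in [W11], but the proof there requires it; see the restatement in [SWY]. Random coefficients are also admitted in [W11]. They cannot depend arbitrarily on $B$, since $\sigma=I$ with a Brownian bridge drift gives $X_T^x=x$. We do not consider them.

Set
$$S=\int_0^Te^{-Kt}dt,\qquad r=\frac{|x-y|}{\lambda\sqrt S}.$$
For $p>1$, let $H_p(x,y)\in[0,\infty]$ be the least number such that
$$(P_Tf(y))^p\le e^{H_p(x,y)}\,P_Tf^p(x)\qquad\text{for all bounded Borel } f\ge0 .$$
It suffices to test functions with $\inf f>0$. By Hölder duality, $H_p(x,y)$ is the Rényi divergence of order $p/(p-1)$ of the law of $X_T^y$ from that of $X_T^x$. We study the inequality
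$$H_p(x,y)\le \tfrac12\,C\,r^2\qquad\text{for all }x,y. \tag{H}$$

### Previous results

Wang [W11, Theorem 1.1] proved the log-Harnack inequality under (A1) and (A2). Under (A1)–(A3) he proved (H) for $p>(1+\delta/\lambda)^2$, with
$$C_W=\frac{\sqrt p(\sqrt p-1)}{2\delta_p(\sqrt p-1-\delta_p)},\qquad \delta_p=\max\Big\{\frac\delta\lambda,\frac{\sqrt p-1}2\Big\}.$$
Later work treats delay equations [WY], non-Lipschitz coefficients [SWY], singular drifts [R] and McKean–Vlasov equations [R, HKR]. These results all require $p$ to exceed a threshold, and a boundedness condition such as (A3). Altschuler and Chewi [AC] recover the log-Harnack inequality by information-theoretic methods.

The full range $p>1$ is known for additive noise, and under a Bakry–Émery curvature bound [W97], which involves second derivatives of $\sigma$. To my knowledge, Wang's range and constant are the best known under (A1)–(A3).

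### New results

For $\kappa>1$ put
$$\beta=\big(\kappa+\sqrt{\kappa^2-1}\big)^2,\qquad p_*=\frac{\beta+1}2 .$$

**Theorem 1 (all powers).** Assume (A1)–(A3) with $\delta>0$, and let $\kappa=1+\delta/\lambda$.

(a) For every $p>1$ and every $m\ge p$ with $m>\kappa^2$, (H) holds with
$$C=\frac m{m-\kappa^2}\exp\frac{4(m-p)}{p-1}.$$
In particular, one may take
$$C=\frac p{p-\kappa^2}\quad(p>\kappa^2),\qquad C=\frac{p+\kappa^2-1}{p-1}\exp\frac{4(\kappa^2-1)}{p-1}\quad(p>1).$$

(b) Let $C^*(p)$ be the best constant valid for all such equations in all dimensions. Then $C^*(p)=p/(p-\kappa^2)$ for $p\ge p_*$. For $1<p\le1+4(\kappa-1)^2$,
$$C^*(p)\ge\frac{p-1}{4(\kappa-1)^2}\exp\Big(\frac{4(\kappa-1)^2}{p-1}-1\Big).$$

So the exponential blow-up as $p\downarrow1$ is unavoidable. I do not determine its exact rate, which lies between $4(\kappa-1)^2$ and $4(\kappa^2-1)$.

The new constant is strictly smaller than Wang's throughout his range:
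$$\frac p{p-\kappa^2}\le\frac p{p-(1+\delta_p)^2}<C_W,$$
the last inequality being equivalent to $\delta_p<\sqrt p-1$.

For bounded noise the optimal constant can be found exactly. Replace (A3) by

* **(B)** $\sigma^*\sigma\le\kappa^2\lambda^2I$, with $\kappa>1$.

**Theorem 2 (optimal constant).** Under (A1), (A2) and (B), inequality (H) holds for every $p>1$ with
$$C_\kappa(p)=\begin{cases}\dfrac p{p-\kappa^2},&p\ge p_*,\\[3mm] \dfrac{4\beta p}{\beta^2-1}\left(\dfrac{(\beta-1)p}{(\beta+1)(p-1)}\right)^{\beta},&1<p\le p_*.\end{cases}$$
For every $p>1$ this constant is optimal, already in dimension one.

Thus the worst-case Rényi divergence of order $q$ grows like $q^\beta$, whereas for additive noise it grows like $q$.

Finally, let $\omega:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing, and weaken (A3) to

* **(A$_\omega$)** $|(\sigma(t,x)-\sigma(t,y))^*(x-y)|\le\omega(|x-y|)\,|x-y|$.

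**Theorem 3 (integral test).** Let $I(\omega)=\displaystyle\int_1^\infty\frac{ds}{s\,\omega(s)^2}$.

(a) If $I(\omega)=\infty$, then (A1), (A2) and (A$_\omega$) imply $H_p(x,y)\le\Phi_p(|x-y|)$ for every $p>1$. Here $\Phi_p$ is locally bounded, $\Phi_p(0+)=0$, and $\Phi_p$ depends only on $p,\omega,K,\lambda,T$.

(b) If $I(\omega)<\infty$ and $\omega$ is concave, there is a single one-dimensional equation with the following properties. It has $T=1$, $b=0$, and $\sigma\ge1$ uniformly Lipschitz in $x$. It satisfies (A1), (A2) and (A$_\omega$). For every $p>1$, one has $H_p(-1,y)=\infty$ for all sufficiently large $y$.

For example, $\omega(s)=\log^\theta(e+s)$ with $\theta\ge0$ is admissible exactly when $\theta\le1/2$. In particular, (A3) cannot simply be dropped.

**Method.** We use coupling by change of measure [ATW], a singular linear attraction as in [W11], and Föllmer's drift representation of entropy [F] (see also [BD, L]). The new point is that the coupling time and the attraction rate depend on the test function. They are chosen from the time profile of the energy of its Föllmer drift, which leads to a one-dimensional obstacle problem.

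## 2. Tools

**Normalization.** Make the change of variables
$$s=S^{-1}\int_0^te^{-Kv}dv,\qquad \tilde x=\frac{e^{-Kt/2}x}{\lambda\sqrt S}.$$
The new coefficients are $\tilde\sigma=\sigma/\lambda$ and $\tilde b=\lambda^{-1}\sqrt S\,e^{Kt/2}(b-Kx/2)$. They satisfy (A1) and (A2) with $K=0$ and $\lambda=T=1$.

This transformation is invertible and preserves $H_p$, $r$, $\delta/\lambda$ and (B). It replaces $\omega$ by $c_1\omega(c_2\,\cdot)$ for suitable constants, which does not affect the finiteness of $I(\omega)$. Hence the best constants in (H) depend only on $p$ and $\kappa$. In all upper bounds we assume
$$K=0,\qquad\lambda=T=1,\qquad r=|x-y|>0 .$$

**Existence of couplings.** We use Krylov's theorem in the following form [PR, Theorem 3.1.1]. Let $\Sigma(t,z)$ and $\mathsf b(t,z)$ be progressively measurable, continuous in $z$, and satisfy (A1). Suppose that

* $\sup_{|z|\le R}(\|\Sigma\|_{HS}^2+|\mathsf b|)$ is a.s. integrable in time for each $R$;
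* $2\langle z,\mathsf b\rangle+\|\Sigma\|_{HS}^2\le k_t(1+|z|^2)$ for an adapted $k\ge0$ with integrable paths.

Then the SDE with these coefficients has a unique global solution.

Given a solution $Y$ of (1), we apply this to $Z=Y-X$. Its diffusion coefficient will be $\sigma(t,Y_t)-\sigma(t,Y_t-z)$, which vanishes at $z=0$. The second condition then follows from monotonicity.

For a Brownian motion $W$ and a progressive process $w$, write
$$L(w)=\int_0^1\langle w,dW\rangle+\frac12\int_0^1|w|^2dt .$$

**Lemma 4.** Let $W$ be a Brownian motion under $Q$, let $\int_0^1|w|^2dt<\infty$ a.s., and suppose
$$dX=b(t,X)\,dt+\sigma(t,X)(dW+w\,dt),\qquad X_0=x. \tag{2}$$
Then $P_1f(x)\ge\mathbb E_Q[e^{-L(w)}f(X_1)]$ for $f\ge0$.

*Proof.* Let $w^n$ be $w$ switched off when $\int|w|^2dt$ reaches $n$. Under $e^{-L(w^n)}Q$, the process $W+\int w^ndt$ is a Brownian motion. By pathwise uniqueness, which follows from (A1), the solution of (1) driven by it agrees with $X$ until the switching time. Hence
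$$P_1f(x)\ge\mathbb E_Q\Big[e^{-L(w)}f(X_1);\ \int_0^1|w|^2dt<n\Big].$$
Let $n\to\infty$. ∎

**The Föllmer drift.** Let $Y=X^y$ on Wiener space, and let $f$ be bounded with $\inf f>0$. Put
$$F=f(Y_1)/P_1f(y),\qquad Q=F\,\mathbb P .$$
The martingale $F_t=\mathbb E[F\mid\mathcal F_t]$ is bounded above and away from zero. So $dF_t=F_t\langle u_t,dB_t\rangle$ with $u$ square integrable. By Girsanov's theorem $W=B-\int u\,dt$ is a $Q$-Brownian motion, and $\log F=L(u)$. Define the deterministic functions
$$g(t)=(\mathbb E_Q|u_t|^2)^{1/2},\qquad U(t)=\int_0^tg,\qquad E(t)=\int_0^tg^2 .$$
Then $E(1)=2\,\mathbb E_Q\log F$.

Suppose (2) holds with $w$ square integrable and $X_1=Y_1$. Lemma 4 and Jensen's inequality give
$$\log P_1f^p(x)\ge p\,\mathbb E_Q\log f(Y_1)-\tfrac12\mathbb E_Q\int_0^1|w|^2dt .$$
Since $\mathbb E_Q\log f(Y_1)=\log P_1f(y)+E(1)/2$, this says
$$\mathcal D:=2\log\frac{(P_1f(y))^p}{P_1f^p(x)}\le\mathbb E_Q\int_0^1|w|^2dt-pE(1). \tag{3}$$

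Let $\theta=\delta$ under (A3) and $\theta=\kappa$ under (B), and put
$$A(t)=r+\theta U(t).$$
Call $s\in(0,1]$ a *record* if $A(t)/t>A(s)/s$ for all $t\in(0,s)$.

**Lemma 5.** Let $s$ be a record and $c=A(s)/s$. Then
$$\mathcal D\le c^2s+2cU(s)-(p-1)E(1)\qquad\text{under (A3)}, \tag{4}$$
$$\mathcal D\le c^2s-E(s)-(p-1)E(1)\qquad\text{under (B)}. \tag{5}$$

*Proof.* The function $\rho(t)=A(t)-ct$ is positive on $[0,s)$ and vanishes at $s$. On $[0,s)$ solve
$$dX=b(t,X)\,dt+\sigma(t,X)\,dN+\frac c{\rho(t)}(Y-X)\,dt,\qquad X_0=x,$$
where $N=B$ under (A3) and $N=W$ under (B). Existence follows from Krylov's theorem, applied under $\mathbb P$ and $Q$ respectively.

Write the equation for $Z=Y-X$ in terms of $W$. The term containing $u$ is $(\sigma(t,Y)-\sigma(t,X))u\,dt$ in the first case and $\sigma(t,Y)u\,dt$ in the second. In both cases Itô's formula and (A1) give
$$d|Z|^2\le\Big(2\theta|Z||u|-\frac{2c}\rho|Z|^2\Big)dt+dM, \tag{6}$$
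where $M$ denotes a local $Q$-martingale, which may change from line to line.

We have $\rho'=\theta g-c$ and $2|Z||u|\le g|Z|^2/\rho+\rho|u|^2/g$, with the convention $0/0=0$. For $G(t)=\exp\int_0^t\theta g/\rho$, it follows that
$$d\big(G|Z|^2/\rho^2\big)\le G'\,\frac{|u|^2}{g^2}\,dt+dM .$$
Localization and Fatou's lemma give $G(t)\,\mathbb E_Q|Z_t|^2/\rho(t)^2\le1+\int_0^tG'=G(t)$. Thus
$$\mathbb E_Q|Z_t|^2\le\rho(t)^2. \tag{7}$$

By (6) and (7), $|Z_t|^2-2\theta\int_0^t|Z||u|$ is a local supermartingale bounded below by an integrable variable. So $|Z_t|$ converges a.s. as $t\uparrow s$, and the limit is $0$ by (7). Put $X=Y$ on $[s,1]$.

On $[0,s)$ let $v=(c/\rho)\,\sigma(t,X)^{-1}Z$. Then $\mathbb E_Q|v_t|^2\le c^2$ by (A2) and (7). Equation (2) holds on $[0,s)$ with $w=u+v$ under (A3), and with $w=v$ under (B). After time $s$ it holds with $w=u$. Now apply (3), using $\mathbb E_Q|u_t+v_t|^2\le(g(t)+c)^2$ in the first case. ∎

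**Lemma 6.** Let $\psi$ be concave, nondecreasing and Lipschitz on $[t_0,1]$. Let $\phi\in H^1$ satisfy $\phi(t_0)=\psi(t_0)$. Suppose that $\phi\ge\psi$ at $1$ and on the support of the measure $\psi''$. Then $\int_{t_0}^1\phi'^2\ge\int_{t_0}^1\psi'^2$.

*Proof.* We have $\phi'^2-\psi'^2\ge2\psi'(\phi-\psi)'$, and
$$\int\psi'(\phi-\psi)'=\psi'(1-)(\phi-\psi)(1)+\int(\phi-\psi)\,(-d\psi')\ge0 .\qquad∎$$

## 3. The upper bounds

### Proof of Theorem 1(a)

Inequality (4) holds for every $s\in(0,1]$, with $c=A(s)/s$. Indeed, the first time $s'\le s$ with $A(s')=cs'$ is a record with the same $c$, and for fixed $c$ the right side of (4) is nondecreasing in $s$. Since $\kappa=1+\delta$, we can rewrite (4) as
$$\mathcal D\le\frac{(r+\kappa U(s))^2-U(s)^2}s-(p-1)E(1),\qquad0<s\le1 .$$

Let $s_0=\exp(-4(m-p)/(p-1))$. Choose $s$ to minimize $U(s)/\sqrt s$ on $[s_0,1]$, and call the minimum $a$. Lemma 6 with $\phi=U$ and $\psi(t)=a\min(t/\sqrt{s_0},\sqrt t)$ gives
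$$E(1)\ge a^2\Big(1+\frac14\log\frac1{s_0}\Big)=\frac{m-1}{p-1}\cdot\frac{U(s)^2}s .$$
Therefore
$$\mathcal D\le\frac{(r+\kappa U(s))^2-mU(s)^2}s\le\frac1{s_0}\cdot\frac{m\,r^2}{m-\kappa^2},$$
where we maximized the numerator over $U(s)$. The two special cases are $m=p$ and $m=p+\kappa^2-1$. ∎

### Proof of the inequality in Theorem 2

Put $\alpha=(1+1/\beta)/2\in(1/2,1)$. Since $\kappa^2=(\beta+1)^2/(4\beta)$, we have
$$2\alpha-1=1/\beta,\qquad\kappa^2=\alpha^2\beta,\qquad p_*=\kappa^2/\alpha .$$

**Choice of the coupling time.** Let $s$ minimize $A(t)/t^\alpha$ on $(0,1]$, and call the minimum $a$. Then $a\ge r$. Since $\alpha<1$, the time $s$ is a record. Moreover $c^2s=a^2s^{1/\beta}$.

Let $\hat A$ equal $A$ on $[0,s]$ and $at^\alpha$ on $[s,1]$. Then
$$\hat E:=\kappa^{-2}\int_0^1\hat A'^2=E(s)+a^2(1-s^{1/\beta}).$$
Lemma 6 on $[s,1]$ gives $E(1)\ge\hat E$. So (5) yields $\mathcal D\le a^2-p\hat E$.

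Let $\psi_a$ be the least concave function on $[0,1]$ with $\psi_a(0)=r$ and $\psi_a(t)\ge at^\alpha$. Put $\mathcal E(a)=\kappa^{-2}\int_0^1\psi_a'^2$. There are two cases.

* If $r\le a\le r/(1-\alpha)$, then $\psi_a(t)=r+(a-r)t$. Here
$$\mathcal E(a)=\frac{(a-r)^2}{\kappa^2},\qquad\frac{d\mathcal E}{d(a^2)}=\frac{1-r/a}{\kappa^2}.$$
* If $a\ge r/(1-\alpha)$, define $s_0\le1$ by $(1-\alpha)as_0^\alpha=r$. On $[0,s_0]$, $\psi_a$ is the tangent to $at^\alpha$ at $s_0$. On $[s_0,1]$ it equals $at^\alpha$. Here
$$\mathcal E(a)=a^2-\frac{\beta-1}\beta a^2s_0^{1/\beta},\qquad\frac{d\mathcal E}{d(a^2)}=1-\frac{\beta-1}{\beta+1}s_0^{1/\beta},$$
because $s_0^{1/\beta}$ is proportional to $(a^2)^{-1/(\beta+1)}$.

In both cases $\psi_a(t)=at^\alpha\le\hat A(t)$ at $t=1$ and on the support of $\psi_a''$. Lemma 6 gives $\hat E\ge\mathcal E(a)$, and hence
$$\mathcal D\le a^2-p\,\mathcal E(a).$$

**Optimization.** The derivative $d\mathcal E/d(a^2)$ increases continuously from $0$ to $1$, and equals $1/p_*$ where the two cases meet. So $a^2-p\mathcal E(a)$ is maximal where this derivative equals $1/p$.

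For $p\ge p_*$ this happens at $a=pr/(p-\kappa^2)$, and the maximum is $pr^2/(p-\kappa^2)$. For $p\le p_*$ it happens at
$$s_0^{1/\beta}=\frac{(\beta+1)(p-1)}{(\beta-1)p},\qquad a^2=\frac{4\beta^2r^2}{(\beta-1)^2}\,s_0^{-(\beta+1)/\beta},$$
and the maximum is $(p-1)a^2/\beta$. In both cases
$$\max_{a\ge r}\big(a^2-p\,\mathcal E(a)\big)=C_\kappa(p)\,r^2 . \tag{8}$$
This proves (H). ∎

## 4. The lower bounds

We need two estimates for one-dimensional Brownian motion. First, let $\phi$ be Lipschitz with $\phi(0)=0$. The Cameron–Martin formula and the symmetry $B\mapsto-B$ give
$$\mathbb P\big(\sup|B-\phi|<\epsilon\big)\ge\mathbb P\big(\sup|B|<\epsilon\big)\exp\Big(-\frac12\int\phi'^2\Big). \tag{9}$$
Second, for $h\ge1$,
$$\mathbb P\big(\exists\,t\le1:\ |B_t|\ge\max(1,h\sqrt t)\big)\le3h^2e^{-h^2/2}. \tag{10}$$
To prove (10), use the positive local martingale $(t+\eta)^{-1/2}\exp\big(B_t^2/(2(t+\eta))\big)$ with $\eta=h^{-4}$. It starts at $h^2$. On the barrier $B_t^2/(t+\eta)\ge h^2-1$, so its value there is at least $(2e)^{-1/2}e^{h^2/2}$. The maximal inequality gives (10).

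In this section $\chi(z)=\min(z^+,1)$, $R\to\infty$, and $c_0$ denotes positive constants independent of $R$. By the normalization in Section 2, the examples may have any values of $K,\lambda,T$.

### Optimality in Theorem 2

Let $a$ be the maximizer in (8) for $r=1$, and let $\psi=\psi_a$. The function $\psi'$ is positive, Lipschitz and nonincreasing, and $t\psi'/\psi\le\alpha$. Since $\alpha$ is the smaller root of $z^2/\kappa^2-2z+1$, it follows that
$$(\psi^2/t)'\le\psi'^2/\kappa^2 . \tag{11}$$

Put $\gamma=R\psi$ and $\eta=1/R$. On the time interval $[\eta,1]$ take $b=0$ and
$$\sigma(t,z)=1+(\kappa-1)\,\chi\Big(\frac{z-\gamma(t)}{\sqrt R}\Big).$$
Conditions (A1), (A2) and (B) hold with $\lambda=1$ and $K=(\kappa-1)^2/R$. Take the starting points $x=0$ and $y=\gamma(\eta)+\sqrt R+1$. Their normalized distance is $R(1+o(1))$.

**Starting from $y$.** Suppose $\kappa(B_t-B_\eta)$ stays within distance less than $1$ of $\gamma(t)-\gamma(\eta)$. Then the solution stays in the region where $\sigma=\kappa$, and it ends above $\gamma(1)=Ra$. By (9),
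$$\mathbb P(X_1^y\ge Ra)\ge c_0\,e^{-R^2\mathcal E(a)/2}.$$

**Starting from $0$.** Let $\mu=\gamma'/\kappa^2$ and $\Psi=t^{-1/2}e^V$, where
$$V(t,z)=\begin{cases}z^2/(2t),&z\le\gamma(t),\\ \gamma(t)^2/(2t)+\mu(t)(z-\gamma(t)),&z\ge\gamma(t).\end{cases}$$
Below the curve $\gamma$ we have $\sigma=1$ and $(\partial_t+\frac12\partial_z^2)\Psi=0$. Above it, (11) and $\mu'\le0$ give
$$\Psi^{-1}\big(\partial_t+\tfrac12\sigma^2\partial_z^2\big)\Psi\le\tfrac12(\gamma^2/t)'+\mu'(z-\gamma)-\mu\gamma'+\tfrac12\kappa^2\mu^2\le0 .$$

With $N=X-\gamma$ we can write $V(t,X_t)=(\gamma-N^-)^2/(2t)+\mu N^+$. In Tanaka's formula, the local time of $N$ at zero therefore has coefficient $\frac12(\mu-\gamma/t)\le0$. So $\Psi(t,X_t)$ is a nonnegative supermartingale, and
$$\mathbb P(X_1^0\ge Ra)\le\sqrt R\,e^{-R^2a^2/2}.$$

Testing with $f=1_{[Ra,\infty)}$ and using (8), we obtain
$$H_p(0,y)\ge\tfrac12C_\kappa(p)R^2-O(\log R).$$
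Hence $C_\kappa(p)$ is optimal. ∎

### Proof of Theorem 1(b)

The example above also satisfies (A3) with $\delta=\kappa-1$. Together with part (a), this gives $C^*(p)=p/(p-\kappa^2)$ for $p\ge p_*$.

For the exponential bound we add coordinates that record part of the noise. Fix $a\ge1$ and $0<\delta'<\kappa-1$, and put
$$\psi(t)=\max(1,a\sqrt t),\qquad h(t,z)=\delta'\chi\Big(\frac{z-R\psi(t)}{\sqrt R}\Big).$$
Let $I_j=[(j-1)/n,j/n)$ for $1\le j\le n$, and let $\Lambda>0$. Consider on $\mathbb R^{n+1}$ the system
$$d\xi=dB^0+h(t,\xi)\sum_{j=1}^n1_{I_j}(t)\,dB^j,\qquad d\zeta^j=(1+\Lambda1_{I_j}(t))\,dB^j .$$

Its diffusion matrix is the identity apart from one block $\begin{pmatrix}1&h\\0&1+\Lambda\end{pmatrix}$, whose inverse has norm at most $1+\delta'/\Lambda$. So (A1)–(A3) hold with $K=\delta'^2/R$ and $\lambda=(1+\delta'/\Lambda)^{-1}$. For large $\Lambda$ we may take $\delta=(\kappa-1)\lambda$.

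The process $\hat B=\sum_j\int1_{I_j}dB^j$ is a Brownian motion independent of $B^0$. We have $d\xi=dB^0+h\,d\hat B$, so the law of $(\xi,\hat B)$ depends on neither $n$ nor $\Lambda$.

Put $y=R+\sqrt R+2$. Apply (H) to the starting points $(0,0)$ and $(y,0)$, and to bounded continuous functions of $(\xi_1,\zeta_1/\Lambda)$. As $\Lambda\to\infty$, $\zeta^j_1/\Lambda$ tends to the increment of $\hat B$ over $I_j$. Hence
$$\big(\mathbb E\,\varphi(\xi_1^y,\hat B)\big)^p\le e^{C^*(p)y^2/(2S)}\,\mathbb E\,\varphi^p(\xi_1^0,\hat B) \tag{12}$$
for bounded continuous $\varphi\ge0$ that depend on $\hat B$ at finitely many rational times. By approximation in $L^p$ of the sum of the two laws, (12) holds for all bounded Borel $\varphi\ge0$.

Take
$$G=\Big\{\sup_{t\le1}|\delta'\hat B_t-R(\psi(t)-1)|<1\Big\},\qquad\varphi=1_G\,1_{\{\xi_1\ge Ra\}}.$$
On $G\cap\{\sup|B^0|<1\}$ we have $\xi^y=y+B^0+\delta'\hat B>R\psi+\sqrt R$. So the expectation on the left of (12) is at least $c_0\mathbb P(G)$.

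On the other hand, $\xi^0=B^0$ until it hits the curve $R\psi$. By independence and (10), the expectation on the right is at most $3R^2a^2e^{-R^2a^2/2}\,\mathbb P(G)$.

Since $\int_0^1\psi'^2=\frac14a^2\log a^2$, (9) gives
$$\mathbb P(G)\ge c_0\exp\Big(-\frac{R^2a^2\log a^2}{8\delta'^2}\Big).$$
Insert these bounds into (12). Let $R\to\infty$, so that $S\to1$ and $y/R\to1$, and then let $\delta'\uparrow\kappa-1$. We get
$$C^*(p)\ge a^2\Big(1-\frac{p-1}{4(\kappa-1)^2}\log a^2\Big).$$
Choose $\log a^2=4(\kappa-1)^2/(p-1)-1$. ∎

## 5. The integral test

### Proof of Theorem 3(a)

Normalize as in Section 2. Multiplying $\omega$ by a constant, we may assume $\omega\ge1$. Fix $p>1$ and $D\ge1$, and let $0<r=|x-y|\le D$.

**Step 1: scales.** For $j\ge0$, let $\ell_j$ be the smallest positive solution of $\ell=2^{j+4}\omega(\ell)$. It exists, since otherwise $\omega(\ell)>2^{-j-4}\ell$ for all $\ell$ and $I(\omega)<\infty$. Put $\omega_j=\omega(\ell_j)$.

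We have $\ell_j\uparrow\infty$, and $\omega(s)\ge\omega_j\max(1,s/(2\ell_j))$ on $[\ell_j,\ell_{j+1}]$. This interval therefore contributes at most $2\omega_j^{-2}$ to $I(\omega)$. Hence $\sum_j\omega_j^{-2}=\infty$.

Choose $\epsilon>0$ with $p':=1+2^{15}\epsilon<p$. Then choose $j_0\le n$ with
$$2^{j_0}\ge D,\qquad\sum_{j=j_0}^n\omega_j^{-2}\ge1/\epsilon .$$

**Step 2: a cheap time window.** Let $\Gamma$ be a Borel set with $\pi:=P_11_\Gamma(y)>0$. Use the Föllmer drift of $f=1_\Gamma+\pi/7$. Then
$$F\le1/\pi,\qquad Q(Y_1\notin\Gamma)\le1/8,\qquad E(1)\le2\log(1/\pi).$$

Put $q_t=|u_t|+2^n$. For $j\le n$, let $T_j\le1$ be the stopping time at which $\int_0^tq$ reaches $2^j$. The intervals $(T_{j-1},T_j]$ are disjoint. So there is a deterministic $j\in[j_0,n]$ with
$$\omega_j^2\,\mathbb E_Q\int_{T_{j-1}}^{T_j}q^2dt\le\epsilon\,\mathbb E_Q\int_0^1q^2dt .$$
For this $j$ set $\nu_t=32\,\omega_jq_t1_{(T_{j-1},T_j]}(t)$. Then $\int_0^1\nu\,dt=\ell_j$, and
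$$\mathcal N:=\mathbb E_Q\int_0^1\nu^2dt\le2^{10}\epsilon\big(4\log(1/\pi)+2\cdot4^n\big). \tag{13}$$

**Step 3: the coupling.** With $Z=Y-X$, solve
$$dX=b(t,X)\,dt+\sigma(t,X)\,dB+\nu_t\frac Z{|Z|}\,dt,\qquad X_0=x,$$
until the time $\tau_0$ at which $Z$ hits $0$. Put $X=Y$ afterwards.

To construct this process, replace $z/|z|$ by the continuous monotone field $z/\max(|z|,1/i)$ and apply Krylov's theorem. The solutions are consistent until $|Z|$ reaches $1/i$, so they can be patched together. The process $|Z|^2$ is a nonnegative local $\mathbb P$-supermartingale. If all the levels $1/i$ are reached, it therefore converges to $0$ at the limit of their hitting times.

Equation (2) now holds with $w=u+v$, where $|v|\le\nu$.

Let $\tau=\tau_0\wedge T_j\wedge\inf\{t:|Z_t|\ge\ell_j\}$. Before $\tau$, Itô's formula, (A1) and (A$_\omega$) give
$$d|Z|\le(\omega_j|u|-\nu)\,dt+dM,$$
where $M$ is a $Q$-martingale with $d\langle M\rangle\le\omega_j^2dt$. Thus
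$$\mathbb E_Q\Big[|Z_\tau|+\int_0^\tau\nu\,dt\Big]\le r+2^j\omega_j\le\ell_j/8 .$$
If $Z_\tau\ne0$, the quantity in brackets is at least $\ell_j$. Hence $Q(X_1\ne Y_1)\le1/8$.

**Step 4: the cost.** Let
$$\Delta=L(w)-L(u)=\int_0^1\langle v,dW\rangle+\int_0^1\big(\langle u,v\rangle+\tfrac12|v|^2\big)dt .$$
Since $|u|\le\nu$ wherever $\nu\neq0$,
$$\mathbb E_Q|\Delta|\le\sqrt{\mathcal N}+\tfrac32\mathcal N\le1+2\mathcal N .$$
So with $Q$-probability at least $1/2$, we have both $X_1=Y_1\in\Gamma$ and $\Delta\le4+8\mathcal N$. Also $e^{-L(u)}=1/F\ge\pi$. Lemma 4 and (13) give
$$P_11_\Gamma(x)\ge\tfrac12\pi e^{-4-8\mathcal N}\ge c_1\big(P_11_\Gamma(y)\big)^{p'},$$
where $c_1>0$ depends only on $p,D,\omega$.

Suppose $P_1f^p(x)=1$. Apply the last bound to $\Gamma=\{f>s\}$ and use Markov's inequality. This gives
$$P_1f(y)\le\int_0^\infty\min\{1,(c_1s^p)^{-1/p'}\}\,ds<\infty .$$
So $H_p(x,y)$ is bounded for $|x-y|\le D$, by a constant depending only on $p,D,\omega$.

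**Step 5: small distances.** Let $\varrho$ be the density of the law of $X^y_1$ with respect to that of $X_1^x$. Then $e^{H_p/p}=\|\varrho\|_{p/(p-1)}$. We have shown that every norm $\|\varrho\|_k$ with $k<\infty$ is bounded uniformly for $r\le1$.

With $u=0$ and $s=1$, the coupling in Lemma 5 needs neither (A3) nor (B), and has $\mathbb E\int|w|^2dt\le r^2$. Lemma 4 and Jensen's inequality then give Wang's log-Harnack inequality. Equivalently, the relative entropy of the two laws is at most $r^2/2$.

By Pinsker's inequality, $\|\varrho-1\|_1\le r$. Interpolation now shows that $\|\varrho-1\|_{p/(p-1)}\to0$ uniformly as $r\to0$. ∎

### Proof of Theorem 3(b)

Put $\omega_0(s)=\min(s/20,\omega(s))$. This function is concave and nondecreasing and vanishes at $0$, so it is subadditive. Also $I(\omega_0)<\infty$. Define
$$O_t=\bigcup_{n\ge1}\big(6^n\sqrt t,\ 3\cdot6^n\sqrt t\big),\qquad\sigma(t,z)=1+\omega_0\big(\operatorname{dist}(z,\mathbb R\setminus O_t)\big),\qquad b=0 .$$
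Then $\sigma$ is $\frac1{20}$-Lipschitz in $z$ and $1\le\sigma\le1+|z|/20$. Conditions (A1), (A2) and (A$_\omega$) hold. Fix $a=6^n$, and note that $\sigma(t,z)=1$ if $z\le0$ or $a\sqrt t/2\le z\le a\sqrt t$.

**Starting from $-1$.** Suppose $X_1\ge a$. Let $t$ be the first time with $X_t=a\sqrt t$, and let $s$ be the last earlier time with $X_s=a\sqrt s/2$.

The local martingale $X-B$ is constant on $[s,t]$, because its bracket is. So $B_t-B_s\ge a\sqrt t/2$. Moreover $X=-1+B$ until $X$ first hits $0$, which happens before $t$. Thus $\max_{[0,t]}|B|\ge\max(1,a\sqrt t/4)$, and (10) gives
$$\mathbb P(X_1^{-1}\ge a)\le a^2e^{-a^2/32}. \tag{14}$$

**Starting from $y\ge16$.** Let $\gamma(t)=\max(y,2a\sqrt t)$. With $W$ a Brownian motion under $Q$, solve
$$dX=\sigma(t,X)\,dW+\gamma'(t)1_{\{t\le\tau\}}dt,\qquad X_0=y,$$
where $\tau$ is the first time with $|X-\gamma|=\gamma/4$.

Up to $\tau$, the process $X-\gamma$ is a martingale and $\sigma\le1+\gamma/16\le\gamma/8$. Since $\gamma$ is nondecreasing, Itô's formula gives
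$$\mathbb E_Q\big[(X-\gamma)^2/\gamma^2\big]_{\tau\wedge1}\le1/64 .$$
Hence $Q(\tau>1)\ge3/4$. On this event $X_1\ge a$.

Where $t\le\tau$ and $\gamma'\ne0$, we have $\gamma'=2a^2/\gamma$. At such times $X_t$ is at distance at least $\gamma/4$ from $\mathbb R\setminus O_t$. So $w=\gamma'1_{\{t\le\tau\}}/\sigma(t,X)$ satisfies
$$\int_0^1w^2dt\le a^2\eta(y),\qquad\eta(y):=2\int_y^\infty\frac{ds}{s\,\omega_0(s/4)^2}.$$
In particular $\mathbb E_Qe^{L(w)}\le e^{a^2\eta(y)}$. Lemma 4 and the Cauchy–Schwarz inequality give
$$\mathbb P(X_1^y\ge a)\ge\frac{Q(\tau>1)^2}{\mathbb E_Qe^{L(w)}}\ge\frac9{16}e^{-a^2\eta(y)}. \tag{15}$$

Since $I(\omega_0)<\infty$, we have $\eta(y)\to0$ as $y\to\infty$. Given $p$, take any $y\ge16$ with $p\,\eta(y)<1/32$. Letting $n\to\infty$ in (14) and (15) shows that $H_p(-1,y)=\infty$. ∎
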